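\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{Lemma}[teo]{Lemma}
\newtheorem{Proposition}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[teo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Quantization of growth rates for a nonlocal system]
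{Quantization of growth rates and an equal angle law for a nonlocal system with strong competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the planar system
\[
-(-\Delta)^su=uv^2,\qquad -(-\Delta)^sv=vu^2,\qquad u,v>0,
\]
in its extended form, Terracini and Vita showed that growth rates do not exceed $2s$, and constructed dihedral solutions with rates $d(k)\to2s$. For every $s\in(0,1)$ we prove that, with at most finitely many exceptions, these are the only growth rates below $2s$. When the rate is slightly below $2s$, every blow-down limit consists of equal sectors. No symmetry, stability or minimality is assumed. For any number of components, the rates below $2s$ form a discrete set, and a segregated cone of nearly critical degree is determined by the cyclic order of its phases. The main tool is a concavity property, with respect to the endpoints, of the first eigenvalue associated with a union of arbitrarily many arcs.
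\end{abstract}

\maketitle

\section{Introduction and main results}

We ask which growth rates, and which shapes at infinity, are possible for the entire solutions of
\[
-(-\Delta)^su=uv^2,\qquad -(-\Delta)^sv=vu^2,\qquad u,v>0\quad\text{in }\R^2 .
\]
These solutions describe strongly competing densities near their interface. For $s=1$ the answer is known. A solution with algebraic growth blows down to the positive and negative parts of a homogeneous harmonic polynomial \cite{BTWW}, so the rate is an integer and the phases occupy equal sectors. With more components, the planar rates are half-integers \cite{ST}.\medskip

For $s\in(0,1)$, uniform H\"older estimates were obtained by Terracini, Verzini and Zilio \cite{TVZ1,TVZ2}, and a universal polynomial bound by Wang and Wei \cite{WW}. Like these authors, we work with the Caffarelli--Silvestre extension \cite{CS}. Let $a=1-2s$ and write $z=(x,y)\in\R^3_+$, with $x\in\R^2$ and $y>0$. For $n\ge2$ and $\kappa>0$ we consider nonnegative solutions $\bu=(u_1,\dots,u_n)$ of
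\begin{equation}\label{sys}
\dive(y^a\nabla u_i)=0\quad\text{in }\R^3_+,\qquad
\lim_{y\to0^+}y^a\partial_yu_i=\kappa\,u_i\sum_{j\ne i}u_j^2\quad\text{on }\partial\R^3_+ .
\end{equation}
A \emph{positive entire solution} is a solution with $\kappa=1$ whose components are positive on $\overline{\R^3_+}$. Its \emph{growth rate} is the least $d$ such that $|\bu(z)|\le C(1+|z|)^d$.

For an open set $\omega\subset S^1=\partial S^2_+$, let
\[
\lambda_1^s(\omega)=\inf\left\{\frac{\int_{S^2_+}y^a|\nabla_{S^2}g|^2}{\int_{S^2_+}y^ag^2}\ :\ g\in H^{1;a}(S^2_+)\setminus\{0\},\ g=0\text{ on }S^1\setminus\omega\right\},
\]
where $H^{1;a}$ is the Sobolev space with weight $y^a$. If $g$ is the positive minimizer and $\lambda_1^s(\omega)=d(d+2-2s)$, then $\dive(y^a\nabla(|z|^dg))=0$. The largest value is $\lambda_1^s(\emptyset)=4s$, with $g=y^{2s}$ and $d=2s$. Let $\omega_k$ be the union of $k$ equally spaced arcs of length $\pi/k$, and denote by $g_k$ and $d(k)$ its eigenfunction and its exponent.

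Terracini and Vita \cite{TV} proved that every growth rate is at most $2s$, that $s=d(1)\le d(2)\le\dots\to2s$, and that each $d(k)$ is the rate of a two-component solution with dihedral symmetry. Later, De Silva and Terracini \cite{DT} and Tortone and Zilio \cite{TZ} studied the free boundaries of segregated limits, in particular near points of lowest frequency. To our knowledge, no description of the remaining frequencies is available.\medskip

The difficulty is due to nonlocality. When $s=1$, each sector of a profile of degree $d$ carries its own harmonic function, and so has opening $\pi/d$. When $s<1$, all the sectors of one phase interact, and the angles solve a transcendental system with arbitrarily many unknowns. The situation resembles the period problem in the uniqueness theorem of Meeks and Wolf for Scherk's surfaces \cite{MW}. To state our results we need a definition.

\begin{Definition}
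Let $\cG$ be the class of nonzero locally uniform limits on $\overline{\R^3_+}$ of nonnegative solutions of \eqref{sys} in half balls $B^+_R$, as $\kappa,R\to+\infty$. A \emph{cone} is a homogeneous element of $\cG$.
\end{Definition}

Blow-down limits of entire solutions are cones, and so are blow-up limits of segregated configurations at their free boundary points. Our main result is a converse to the construction in \cite{TV}.

\begin{teo}\label{main}
Let $s\in(0,1)$ and $n=2$. There exists $d_*=d_*(s)\in(s,2s)$ such that every cone of degree $d\in(d_*,2s)$ coincides, up to a rotation and a positive factor, with
\[
|z|^{d(k)}\big(g_k,\ g_k\circ R_{\pi/k}\big)
\]
for some $k$, where $R_{\pi/k}$ is the rotation by $\pi/k$ about the $y$-axis. The set of growth rates of positive entire solutions is
\[
\{d(k):k\ge1\}\cup\{2s\}\cup E,
\]
where $E$ is a finite, possibly empty, subset of $(s,d_*]$.
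\end{teo}

We expect that $E=\emptyset$, but we do not prove it, and our $d_*$ is not explicit. Theorem \ref{main} follows from two results which hold for any number of components.

\begin{teo}\label{discrete}
Let $s\in(0,1)$ and $n\ge2$. For every $d_0<2s$, the degrees of cones take only finitely many values in $(0,d_0]$, and none in $(0,s)$. The growth rates of positive entire solutions lie in $[s,2s]$ and can accumulate only at $2s$.
\end{teo}

We shall see that a cone of degree in $(0,2s)$ divides the plane into finitely many sectors, with one positive component on each. We call the cyclic sequence of the indices of these components the \emph{word} of the cone.

\begin{teo}\label{word}
Let $s\in(0,1)$ and $n\ge2$. Two cones with degrees in $(d_*,2s)$ and with the same word coincide up to a rotation and a positive factor.
\end{teo}

The core of the paper is the following property of $\lambda_1^s$. Put
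\[
\cP_m=\{\theta\in\R^m:\theta_1<\dots<\theta_m<\theta_1+2\pi\}.
\]
For $\theta\in\cP_{2m}$ let $\lambda(\theta)=\lambda_1^s\big(\bigcup_{j=1}^m(\theta_{2j-1},\theta_{2j})\big)$. Rotations correspond to the vector $\mathbf 1=(1,\dots,1)$.

\begin{teo}\label{concave}
There exists $d_*\in(s,2s)$, depending only on $s$, such that the following hold for every $m$, with $\lambda_*=d_*(d_*+2-2s)$.
\begin{enumerate}
\item[$(i)$] If $\lambda(\theta)>\lambda_*$, $\xi\notin\R\mathbf 1$ and $\nabla\lambda(\theta)\cdot\xi=0$, then $\nabla^2\lambda(\theta)[\xi,\xi]<0$.
\item[$(ii)$] For every $\Lambda>\lambda_*$, the set $\{\theta\in\cP_{2m}:\lambda(\theta)\ge\Lambda\}$ is convex.
\end{enumerate}
\end{teo}

A related result is the Brunn--Minkowski inequality of Clark and Laugesen \cite{CL} for Riesz capacity on the line. It concerns full Minkowski sums, whereas here each arc is combined only with the corresponding arc.

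To prove $(i)$ we need a $2m$-dimensional space on which the second variation is nonpositive. Using the nodal domains of a Jacobi field for this purpose is classical in minimal surface theory (see for instance \cite{MR}). The rotation field, however, may have only $m+1$ nodal domains. We recover the missing directions by attaching local dilations to the connected components of its nodal set. Their contribution is governed by a function $\chi$, whose positivity is a gradient estimate in the spirit of Modica's \cite{Mo}.

Section 2 reduces the problem to finite dimensions. Section 3 contains the gradient estimate, and is the only place where we need $d$ close to $2s$. Theorem \ref{concave} is proved in Section 4, and the classification in Section 5.

\section{Segregated cones}

\subsection{Almgren monotonicity formula and compactness}
For $x_0\in\partial\R^3_+$ let
\begin{align*}
H(x_0,r)&=r^{-2-a}\int_{\partial^+B_r^+(x_0)}y^a|\bu|^2,\\
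\cN(x_0,r)&=\frac{r^{-1-a}}{H(x_0,r)}\Big(\int_{B_r^+(x_0)}y^a|\nabla\bu|^2+\kappa\int_{\partial^0B_r^+(x_0)}\sum_{i<j}u_i^2u_j^2\Big).
\end{align*}
Here $\partial^+$ and $\partial^0$ denote the curved and flat parts of the boundary. The last integral is omitted for $\bu\in\cG$, and $x_0$ is omitted when it is the origin. We use the following facts from \cite{TVZ1,TVZ2,WW}; see also \cite[Sections 2 and 4]{TV} and \cite{TZ}.

\begin{enumerate}
\item[(A)] $\cN$ is nondecreasing in $r$, and so is the function $H$ of each single component. If $\cN(x_0,R)\le d$, then $H(x_0,r_2)\le C(r_2/r_1)^{2d}H(x_0,r_1)$ for $r_1\le r_2\le R$. Moreover $|\bu|^2\le CH(x_0,r)$ in $B^+_{r/2}(x_0)$. An element of $\cG$ with $\cN\equiv d$ is homogeneous of degree $d$.
\item[(B)] Locally bounded families of nonnegative solutions of \eqref{sys}, with arbitrary $\kappa$, are relatively compact in $C_{loc}\cap H^{1;a}_{loc}$. As $\kappa\to+\infty$, $\kappa u_i^2u_j^2\to0$ in $L^1_{loc}(\R^2)$ for $i\neq j$. In the limit the traces are segregated, and $y^a\partial_yu_i=0$ where the trace of $u_i$ is positive.
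\item[(C)] The growth rate $d$ of a positive entire solution equals $\cN(+\infty)$ and is at most $2s$. The limit points of $H(R)^{-1/2}\bu(R\,\cdot)$ as $R\to+\infty$ are cones of degree $d$.
\end{enumerate}

The class $\cG$ is invariant under horizontal isometries, dilations and multiplication by positive constants. By a diagonal argument, a sequence in $\cG$ with $H(1)=1$ and uniformly bounded frequency has a subsequence converging in $C_{loc}\cap H^{1;a}_{loc}$ to an element of $\cG$. By (B), the domain variation formula for \eqref{sys} passes to the limit. Thus every $\bu\in\cG$ satisfies
\begin{equation}\label{stat}
\sum_i\int_{\R^3_+}y^a\big(|\nabla u_i|^2\dive Y-2\nabla u_i\cdot DY\,\nabla u_i\big)=0
\end{equation}
for all horizontal Lipschitz fields $Y$ with compact support in $\overline{\R^3_+}$.

\subsection{One-dimensional profiles}
For $\zeta\in\R$ and $y\geq0$ put $r=(\zeta^2+y^2)^{1/2}$ and $U(\zeta,y)=\big(\frac{r+\zeta}2\big)^s$. Then
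\begin{equation}\label{U}
U_\zeta=\frac{sU}{r},\qquad yU_y=sU\,\frac{r-\zeta}{r}.
\end{equation}
The next lemma is essentially known (compare \cite{TVZ2,TZ}).

\begin{Lemma}\label{oneD}
Let $\bv$ be a cone of degree $\gamma\in(0,2s)$ which depends only on $y$ and on one horizontal coordinate $\zeta$. Then, for some $c>0$, one of the following holds:
\begin{enumerate}
\item[$(i)$] $\gamma=s$ and $\bv=c\,U(\zeta,y)e_i+c\,U(-\zeta,y)e_j$ with $i\ne j$;
\item[$(ii)$] $\gamma=2s-1$ and $\bv=c\,r^{2s-1}e_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A nontrivial component has the form $r^\gamma h(\vartheta)$, where $h>0$ and
\[
-(\sin^a\vartheta\,h')'=\gamma(\gamma+a)\sin^a\vartheta\,h\quad\text{in }(0,\pi),
\]
with a Dirichlet or a Neumann condition at each end. Hence $h$ is a first eigenfunction. Two Dirichlet conditions give $y^{2s}$, which is excluded. Mixed conditions give $U(\pm\zeta,y)$. Two Neumann conditions give a constant $h$ and $\gamma=2s-1$; by segregation we are then in case $(ii)$.

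In the mixed case $\bv=c_+U(\zeta,y)e_i+c_-U(-\zeta,y)e_j$ with $i\neq j$ and $c_\pm\ge0$. The field $y^a(|\nabla U|^2e_\zeta-2U_\zeta\nabla U)$ is divergence free and has no flux through $\{y=0,\ \zeta\ne0\}$. By \eqref{U}, its flux through half circles centered at the origin is a negative constant. So \eqref{stat}, with $Y$ parallel to $e_\zeta$, gives $c_+=c_-$.
\end{proof}

Let $\bu$ be a cone of degree $d<2s$ which vanishes at $x_0\in S^1$. Since $R^{-d}\bu(x_0+R\,\cdot)\to\bu$ as $R\to+\infty$, we have $\cN(x_0,r)\le d$ for all $r$. Every blow-up limit at $x_0$ is a cone of degree $\cN(x_0,0^+)\in(0,d]$. It is invariant in the direction $x_0$, because $\bu$ is homogeneous, so Lemma \ref{oneD} applies to it. In both cases its trace vanishes only for $\zeta=0$. Hence $x_0$ is an isolated zero of $\bu$ on $S^1$, and \emph{$\bu$ has finitely many zeros on $S^1$}.

Case $(ii)$, which requires $s>1/2$, is known as self-segregation. We now rule it out.

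\begin{Lemma}\label{noself}
Positive entire solutions have growth rate at least $s$, and case $(ii)$ of Lemma \ref{oneD} does not occur.
\end{Lemma}

\begin{proof}
Suppose that $\bu$ has growth rate $d<s$. All the zeros on $S^1$ of a blow-down limit are then of type $(ii)$. So one component of the limit has a.e.\ positive trace. The others have zero trace, and vanish since $d<2s$. Thus the continuous functions $H(R;u_i)/H(R;\bu)$ accumulate only at $0$ and $1$ as $R\to+\infty$. The surviving component is therefore always the same, say the first.

Let $R_h$ maximize $R^{-2s}H(R;u_2)$ over $[h,+\infty)$, and put $v_h=H(R_h;u_2)^{-1/2}u_2(R_h\,\cdot)$. Then $H(1;v_h)=1$ and $H(r;v_h)\le r^{2s}$ for $r\ge1$. Let $\bu^h$ be the blow-down sequence at the scales $R_h$; its parameters $\kappa_h$ diverge. Caccioppoli's inequality gives
\[
\int_{B_r^+}y^a|\nabla v_h|^2+\kappa_h\int_{\partial^0B_r^+}v_h^2(u_1^h)^2\le C(r).
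\]
By compactness of traces, a subsequence of $v_h$ converges to a solution $v$ of $\dive(y^a\nabla v)=0$ with zero trace, $H(1;v)=1$ and $H(r;v)\le r^{2s}$ for $r\geq1$. Expanding $v$ in Dirichlet eigenfunctions of $S^2_+$ gives $H(r;v)\ge r^{4s}$ for $r\ge1$, a contradiction.

Suppose now that solutions $\bu^h$, with $\kappa_h\to+\infty$, converge to $r^{2s-1}e_1$. Let $\mu_i^h=\kappa_hu_i^h\sum_{j\ne i}(u_j^h)^2$. By the weak form of \eqref{sys}, $\mu_1^h$ converges to a positive multiple of the length measure on $\{\zeta=0\}$, while $\mu_j^h\to0$ for $j\ge2$. Where $u_1^h\ge\max_{j\ge2}u_j^h$ we have $\mu_1^h\le\sum_{j\ge2}\mu_j^h$. For large $h$, the former inequality therefore fails somewhere in the unit disc, although it holds away from $\{\zeta=0\}$. So there are points $x_h$ of the disc, approaching $\{\zeta=0\}$, with
\[
u_1^h(x_h)=\max_{j\ge2}u_j^h(x_h).
\]
Note that $\cN(x_h,1)\to2s-1$. As in \cite{TV}, choose $\rho_h\to0$ with $\kappa_h\rho_h^{2s}H(x_h,\rho_h)=1$. The functions $H(x_h,\rho_h)^{-1/2}\bu^h(x_h+\rho_h\,\cdot)$ solve \eqref{sys} with $\kappa=1$. By (A) and (B), a subsequence converges to a nonzero entire solution $\bv\geq0$ with $\cN\le2s-1$ and $v_1(0)=\max_{j\ge2}v_j(0)$. By Hopf's lemma \cite{CaSi}, each component is either zero or positive on $\overline{\R^3_+}$, so at least two are positive. Discarding the others, we obtain a positive entire solution with growth rate below $s$, which is impossible.
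\end{proof}

\subsection{Reduction to a finite dimensional problem}
On $S^2_+$ we use the conformal coordinates
\[
x=\sech t\,(\cos\phi,\sin\phi),\qquad y=\tanh t,\qquad (\phi,t)\in\cC:=S^1\times(0,+\infty).
\]
The pole corresponds to $t=+\infty$. From now on, derivatives of functions on $\cC$ and unlabelled integrals refer to the flat metric of $\cC$. With $w=\tanh^at$, the Rayleigh quotient is $\int w|\nabla g|^2/M$, where $M=\int wg^2\sech^2t$.

Let $\theta\in\cP_{2m}$ and $\xi\in\R^{2m}$. Choose a smooth periodic function $X(\phi)$, depending linearly on $\xi$, which equals $\xi_j$ near $\theta_j$. For small $\xi$, the change of variable $\phi\mapsto\phi+X(\phi)$ turns the problem for $\theta+\xi$ into an analytic family of forms on a fixed space. The first eigenvalue is simple, so $\lambda$ is real analytic \cite[Chapter VII]{Ka}, and
\begin{equation}\label{first}
M\,\nabla\lambda(\theta)\cdot\xi=\int wX'\big(g_t^2-g_\phi^2-\lambda g^2\sech^2t\big).
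\end{equation}

\begin{Proposition}\label{balance}
Let $\bu$ be a cone of degree $d\in(0,2s)$. Then $d\ge s$, and the zeros of $\bu$ on $S^1$ form a vector $\theta\in\cP_m$ with $m\ge2$. At each of them the blow-up limits are of type $(i)$. For each nontrivial component $u_i$, let $\lambda_i(\theta)$ be the eigenvalue of the union of the arcs labelled $i$, and let $M_i=\int_{S^2_+}y^au_i^2$. Then
\begin{equation}\label{crit}
\lambda_i(\theta)=d(d+2-2s)\quad\text{for all such }i,\qquad\sum_iM_i\nabla\lambda_i(\theta)=0 .
\end{equation}
\end{Proposition}

\begin{proof}
Each nontrivial component restricts to a positive, hence first, eigenfunction on $S^2_+$. If $\bu$ had no zero on $S^1$, we would get $d=0$. By Lemma \ref{noself} every zero is of type $(i)$. So $d\ge s$, and adjacent arcs carry different labels. Finally, take $Y=\eta(|z|)X(\phi)\partial_\phi$ in \eqref{stat}, with $\eta\in C_c^\infty(0,+\infty)$. Integrating the term with $\eta'$ by parts in $|z|$ and in $\phi$, we find that the right-hand sides of \eqref{first} for the various components add up to zero.
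\end{proof}

\subsubsection{Proof of Theorem \ref{discrete}}
The lower bounds have been proved. We claim that the arcs of the cones with degree in $[s,d_0]$ have length bounded below. Otherwise there are such cones $\bu^h$, with $H(1)=1$, having two zeros $x_h,x_h'\in S^1$ at distance $r_h\to0$. We may assume that $\bu^h$ converges to a cone $\bu$ with degree in $[s,d_0]$, and that $x_h$ converges to a zero $x_0$ of $\bu$.

We have $\cN(x_h,0^+;\bu^h)=s=\cN(x_0,0^+;\bu)$. By monotonicity and strong convergence, $\cN(x_h,Rr_h;\bu^h)\to s$ for every $R>0$. Hence the normalized rescalings of $\bu^h$ at $x_h$, at scale $r_h$, converge along a subsequence to a cone of degree $s$ which is invariant in the direction $x_0$. This cone also vanishes at a boundary point with $|\zeta|=1$, contrary to Lemma \ref{oneD}. The claim follows.

So only finitely many words occur. Fix one, and normalize $\theta_1=0$ and $\sum M_i=1$. Then $(\theta,(M_i))$ ranges in a compact subset of $\cP_m\times\{\sum M_i=1\}$. By \eqref{crit}, it is a critical point of the real analytic function $\sum M_i\lambda_i(\theta)$ on this manifold, with critical value $d(d+2-2s)$. A real analytic function has finitely many critical values on a compact set \cite{SS}. The statement on growth rates follows from (C). \qed

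\section{A gradient estimate for the eigenfunctions}

In this section and the next, $\omega$ is the union of $m$ arcs given by $\theta\in\cP_{2m}$, $g$ is its positive eigenfunction, and $\lambda=d(d+2-2s)$ with $d\in[s,2s)$. In this section the constants $C$ depend only on $s$.

\subsection{Two Wronskians}
The function $f=\sqrt w\,g$ and its angular derivative $p=f_\phi$ both solve
\[
\Delta f=q(t)f,\qquad q=\frac{(\sqrt w)''}{\sqrt w}-\lambda\sech^2t=\frac{s^2-\frac14}{\sinh^2t}-\frac{(d+1-s)^2-\frac14}{\cosh^2t}.
\]
Let $f_1=t^{1/2+s}(1+O(t^2))$ and $f_2=t^{1/2-s}(1+O(t^2))$ be the Frobenius solutions of $h''=qh$. The factors in brackets are even in $t$, and $f_1'f_2-f_1f_2'=2s$. Their product $b=f_1f_2=t+O(t^3)$ satisfies
\begin{equation}\label{b}
b''=2qb+2f_1'f_2',\qquad b'''=4qb'+2q'b .
\end{equation}
Since $q=O(e^{-2t})$, the limits $f_i'(\infty)$ exist and are continuous in $d\in[s,2s]$. Also $|f_i|\le Ct$ and $|f_i'|\le C$ for $t\ge1$, so that
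\begin{equation}\label{b2}
|b''|\le C\min\{t,1\}.
\end{equation}
For $d=2s$ we would have $f_1=\tanh^{1/2+s}t$, hence $f_1'(\infty)=0$ and $f_2'(\infty)=-2s$. For $d<2s$, Sturm comparison gives $f_1>0$ and $f_1'(\infty)>0$. Therefore
\[
\eps:=-f_1'(\infty)/f_2'(\infty)\longrightarrow0^+\qquad\text{as }d\to2s .
\]

We introduce the Wronskians $W_1=f_1'f-f_1f_t$ and $W_2=f_2f_t-f_2'f$, together with
\[
\chi=\tfrac12\big(W_1W_2-bp^2\big),\qquad D=bf_t-\tfrac12b'f=\tfrac12(f_1W_2-f_2W_1).
\]
The equation for $f$ gives
\begin{equation}\label{dW}
\nabla W_1=(f_1'p-f_1p_t,\ f_1p_\phi),\qquad\nabla W_2=(f_2p_t-f_2'p,\ -f_2p_\phi),
\end{equation}
and consequently
\begin{equation}\label{dchi}
\chi_\phi=pD_t-Dp_t,\qquad\chi_t=Dp_\phi-pD_\phi-b'p^2 .
\end{equation}
It follows that
\begin{equation}\label{div}
\dive(f_i^{-2}\nabla W_i)=0\ \text{ where }f_i\ne0,\qquad\dive(p^{-2}\nabla\chi)=-b''\ \text{ where }p\ne0 .
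\end{equation}
By \eqref{dW}, the mean of $W_i(\cdot,t)$ does not depend on $t$. As $g$ is smooth at the pole, $W_1$ and $W_2$ converge there to $f_1'(\infty)g$ and $-f_2'(\infty)g$. For $d$ near $2s$ we normalize $g$ so that \emph{$W_1$ has mean $\eps$ and $W_2$ has mean $1$}.

We recall the behavior at $t=0$. By the regularity of even and odd solutions \cite{CSS,STV1,STV2} and Hopf's lemma, $f=f_2G$ near a point of $\omega$, and $f=f_1G$ near a point of $S^1\setminus\overline\omega$. In both cases $G$ is smooth, positive and even in $t$. Using $\dive(f_i^2\nabla G)=0$ we obtain
\begin{equation}\label{bdry}
\begin{aligned}
&W_1=2sG+O(t^2),&&W_2=t^{2-2s}\Big(-\frac{G_{\phi\phi}}{2-2s}+O(t^2)\Big)&&\text{near }\omega,\\
&W_2=2sG+O(t^2),&&W_1=t^{2+2s}\Big(\frac{G_{\phi\phi}}{2+2s}+O(t^2)\Big)&&\text{near }S^1\setminus\overline\omega,
\end{aligned}
\end{equation}
with smooth even remainders.

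At an endpoint, let $\zeta=\pm(\phi-\theta_j)$ be positive on $\omega$, and let $r=(\zeta^2+t^2)^{1/2}$. By the boundary Harnack principle \cite{FKJ,CSS}, the $s$-homogeneous rescalings of $g$ converge to $c_jU(\zeta,t)$ with $c_j>0$. By the regularity just quoted, the convergence is smooth up to $\{t=0,\ \zeta\neq0\}$, after division by $t^{2s}$ where $\zeta<0$. So \eqref{U} gives, as $r\to0$,
\begin{equation}\label{end}
p\sim\pm sc_j\,\frac{t^{a/2}U}{r},\qquad W_1\sim sc_j\,U\,\frac{r+\zeta}{r},\qquad W_2\sim sc_j\,\frac{U}{t^{2s}}\,\frac{r-\zeta}{r},
\end{equation}
in the sense that the quotients tend to $1$.

\begin{Lemma}\label{wron}
Let $t_1>0$ be small, depending on $s$. There exists $C_1=C_1(s,t_1)$ such that the following hold when $d$ is close enough to $2s$, depending only on $s$ and $t_1$.
\begin{enumerate}
\item[$(i)$] For $t\ge t_1$: $|p|\le C_1\eps e^{-t/2}$, and both $W_1W_2$ and $\chi$ lie in $[\eps/C_1,C_1\eps]$.
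\item[$(ii)$] For $0<t\le t_1$: $s\le b'\le2$, $W_1,W_2>0$ and $t\,\partial_t(W_1W_2)\ge-\frac32W_1W_2$.
\item[$(iii)$] $G_{\phi\phi}(\cdot,0)$ is negative on $\omega$ and positive on $S^1\setminus\overline\omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $t_0$ such that $s\le b'\le2$, and hence $f_2>0$, on $(0,t_0]$ for all $d\in[s,2s]$. We claim that, if $t_1<t_0$ is small, every positive solution of $\dive(f_i^{-2}\nabla W)=0$ in $\{0<t<t_0\}$ satisfies
\begin{equation}\label{harn}
tW_t\ge-\tfrac32W\qquad\text{for }t\le t_1 .
\end{equation}
If not, rescaling and Harnack's inequality give a positive solution of $\dive(t^{1-\gamma}\nabla W)=0$ in the half plane, with $\gamma=2\pm2s$, such that $tW_t\le-\frac32W$ at some point. The function $t^{(1-\gamma)/2}W$ is a positive eigenfunction of the hyperbolic Laplacian. It is therefore a superposition of Poisson kernels raised to the power $(\gamma+1)/2$ (see \cite{Su}), and its logarithm has hyperbolic gradient at most $(\gamma+1)/2$. This gives $tW_t\ge-W$, and the claim follows.

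By \eqref{bdry} and \eqref{end}, $W_1$ is continuous and nonnegative at $t=0$. It tends to $\eps$ at the pole, so $W_1>0$. Fix $t_2>t_1$. Harnack's inequality and interior estimates give $W_1\asymp\eps$ and $|\nabla W_1|\lesssim\eps$ for $t_1/2\le t\le t_2$, with constants depending on $s,t_1,t_2$. Since $p_\phi=\partial_tW_1/f_1$ and $p$ has zero mean, also $|p|\lesssim\eps$ there.

By Wirtinger's inequality, $J(t)=\int_{S^1}p^2\,d\phi$ satisfies $J''\ge2(1+q)J\ge J$ for large $t$. Since $J(\infty)=0$, we get $J\le C_1\eps^2e^{-t}$. Hence $|p|+|\nabla p|\le C_1\eps e^{-t/2}$ for $t\ge t_1$. By \eqref{dW}, $W_i$ differs from its mean by at most $C_1\eps te^{-t/2}$. Choosing $t_2$ large, we obtain $W_1\asymp\eps$ and $|W_2-1|\le C_1\eps$ for all $t\ge t_1$. This proves $(i)$.

In particular $W_2>0$ at $t=t_0$. It is nonnegative at $t=0$ and positive near the endpoints, so it is positive for $0<t\leq t_0$. By \eqref{dW}, at each point of this strip one of $\partial_tW_1$, $\partial_tW_2$ is nonnegative. So $(ii)$ follows from \eqref{harn}.

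Finally, where $W_i$ vanishes at $t=0$, compare it in a small rectangle with a separated solution $\cos(k(\phi-\phi_0))h(t)$, where $h\sim t^{2\pm2s}$. The leading coefficients in \eqref{bdry} are then strictly positive, which is $(iii)$.
\end{proof}

\subsection{The gradient estimate}
For the flat model solution $U$, the analogue of $\chi$ vanishes identically. We now show that $\chi$ is positive, with a quantitative bound.

\begin{Proposition}\label{grad}
There exists $\eta=\eta(s)\in(0,1)$ such that, if $t_1$ is small and $d$ is close enough to $2s$, depending only on $s$ and $t_1$, then
\[
\sigma:=\frac{W_1W_2}{bp^2}-1\ \ge\ \frac{\eta\,t}{4t_1}\qquad\text{for }0<t\le t_1 .
\]
In particular $\chi>0$ in $\cC$.
\end{Proposition}

\begin{proof}
By Lemma \ref{wron}, \eqref{bdry} and \eqref{end}, the functions $\sigma\in(-1,+\infty]$ and $\rho:=f/|p|\in[0,+\infty]$ extend continuously to the strip $\{0\le t\le t_1\}$. Both vanish at the endpoints. Near any other point of $\{t=0\}$ where they are finite, they are smooth and even in $t$. We take $\eps$ so small that $\sigma\ge1$ at $t=t_1$.\smallskip

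\emph{Step 1: identities.} Up to the reflection $\phi\mapsto-\phi$, we may compute where $p>0$. Put
\[
\ell=\frac{b'}{2b},\qquad\delta=\frac sb\le2\ell,\qquad T=\frac{f_t-\ell f}{p},\qquad P=\frac{p_\phi}p,\qquad Q=\frac{p_t}p-\ell .
\]
The logarithmic derivatives of $f_1,f_2$ are $\ell\pm\delta$. So $\ell'=q-\ell^2-\delta^2$ and $\delta'=-2\ell\delta$, and
\[
1+\sigma=\delta^2\rho^2-T^2,\qquad\nabla\rho=(1-\rho P,\ T-\rho Q).
\]
Differentiating, we find
\begin{equation}\label{dsig}
\tfrac12\sigma_\phi=\delta^2\rho-TQ-(1+\sigma)P,\qquad\tfrac12\sigma_t=TP-(1+\sigma)(Q+2\ell).
\end{equation}
In terms of $\nabla\rho$, these relations read
\begin{equation}\label{drho}
\begin{aligned}
(1+\sigma)\rho_\phi+T\rho_t&=\tfrac12\rho\,\sigma_\phi,\\
(1+\sigma)\rho_t-T\rho_\phi&=2\ell\rho(1+\sigma)+T\sigma+\tfrac12\rho\,\sigma_t .
\end{aligned}
\end{equation}
Let $\cL=\Delta+2\nabla\log(bp)\cdot\nabla=\Delta+2P\partial_\phi+2(Q+3\ell)\partial_t$. Inserting $2\chi=bp^2\sigma$ in \eqref{div}, and using \eqref{b} and $\dive(p^2\nabla\rho)=0$, we obtain
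\begin{equation}\label{Lsig}
\cL\sigma=V\sigma-2(1+\sigma)\frac{b''}b,\qquad\cL\rho=4\ell\rho_t,
\end{equation}
where
\[
V=2(P^2+Q^2-\delta^2)=\frac2{\rho^2}\big(|\nabla\rho|^2-2(\rho_\phi+T\rho_t)-\sigma\big).
\]
Below, $\eta$ is a small constant depending on $s$, and $t_1\leq\eta$ is small in terms of $\eta$.\smallskip

\emph{Step 2: $\sigma\ge-2\eta$.} Otherwise $\sigma-t$ has a negative minimum at a point where $\sigma\le-\eta$. Since $\sigma$ is even in $t$, this point is interior. There $\sigma_\phi=0$ and $T^2+(1+\sigma)^2\le\delta^2\rho^2$. So \eqref{dsig} gives $L:=(P^2+Q^2)^{1/2}\ge\delta$. For small $t_1$ we have $2\eta\delta\ge1$, and therefore
\[
0\le\cL(\sigma-t)\le-2\eta(L^2-\delta^2)+2L-6\ell+C\le2\delta-6\ell+C\le-2\ell+C .
\]
This is false for small $t_1$.\smallskip

\emph{Step 3: a barrier.} Let $0<k\le1/t_1$ and $\gamma=7/4$, and put
\[
h=h_1(\rho)+h_2(t),\qquad h_1=\eta\,(k\rho-k^2\rho^2),\qquad h_2=\frac{68}{s^2}\,\eta\,\Big(\frac t{t_1}\Big)^{\gamma}.
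\]
We claim that $\sigma\ge h$. Otherwise $\sigma-h$ has a negative minimum. It is not attained at an endpoint, nor at $t=t_1$, since $h\le C\eta<1$. It is not attained elsewhere on $\{t=0\}$, since $\gamma<2$. We compute at an interior minimum point.

There $-2\eta\le\sigma<h$, so $k\rho\le C$. Also $\delta^2\rho^2\ge1/2$, so $t\le C\rho$. Hence $e:=|\sigma|+\rho|h_1'|+h_2$ satisfies
\begin{equation}\label{e}
e\le C\eta,\qquad e\le(h-\sigma)+C\eta\rho/t_1 .
\end{equation}
Let $\mu=1+\sigma-\frac12\rho h_1'=1+O(e)$. Since $\nabla\sigma=\nabla h$ and $|T|\le2\ell\rho$, the system \eqref{drho} becomes
\[
\mu\rho_\phi+T\rho_t=0,\qquad\mu\rho_t-T\rho_\phi=2\ell\rho\,(1+O(e)).
\]
Moreover $\mu^2+T^2=\delta^2\rho^2(1+O(e))$. With $\beta=2\ell/\delta\in[1,2/s]$ we get
\[
\rho_t=\frac{2\ell}{\delta^2\rho}(1+O(e)),\qquad|\nabla\rho|^2=\beta^2(1+O(e)),\qquad V=\frac{2\beta^2}{\rho^2}(1+O(e)).
\]
For the last formula we used $\rho_\phi+T\rho_t=(1-\mu)\rho_\phi$. Now \eqref{Lsig} and \eqref{e} give
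\begin{equation}\label{h1}
(\cL-V)h_1=-4\beta^2\eta k^2+O\Big(\frac{e\eta k}\rho\Big)\ge-\frac{16\eta}{s^2t_1^2}-\frac{C\eta^2}{t_1^2}-C\eta V(h-\sigma).
\end{equation}

Next let $\nu=|T|/(\delta\rho)$, so that $(\delta\rho)^{-2}=(1-\nu^2)/(1+\sigma)$. Recall that $Q=(T-\rho_t)/\rho$ and $2t\ell=1+O(t^2)$. Up to errors $O(\eta)$, we have
\[
2t(Q+3\ell)\ge1-2\nu+2\nu^2,\qquad t^2V=2(1-\nu^2).
\]
The polynomial $\gamma^2-2-2\gamma\nu+(2\gamma+2)\nu^2$ has minimum $\frac{17}{16}-\frac{49}{88}>\frac12$. Therefore
\begin{equation}\label{h2}
(\cL-V)h_2=\frac{h_2}{t^2}\big(\gamma(\gamma-1)+2\gamma t(Q+3\ell)-t^2V\big)\ge\frac{h_2}{4t^2}\ge\frac{17\eta}{s^2t_1^2}.
\end{equation}
Combining \eqref{Lsig}, \eqref{h1} and \eqref{h2}, we obtain
\[
0\le\cL(\sigma-h)\le-(1-C\eta)V(h-\sigma)-\frac{\eta-C\eta^2}{t_1^2}+C .
\]
This is false when first $\eta$ and then $t_1$ are small. The claim is proved.

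At a given point with $p\ne0$, choose $k=\min\{1/t_1,1/(2\rho)\}$. Then $\sigma\ge\frac\eta2\min\{\rho/t_1,\frac12\}>0$. It follows that $\rho\ge1/\delta\ge t$, which gives the result.
\end{proof}

\subsection{A Hardy inequality}

\begin{Proposition}\label{hardy}
There exists $d_*=d_*(s)\in(s,2s)$ such that, for $d>d_*$, the conclusions of Lemma \ref{wron} and Proposition \ref{grad} hold for some $t_1=t_1(s)$, and
\[
\cB(\alpha):=\int\Big(\frac{\chi^2}{p^2}|\nabla\alpha|^2+b''\chi\alpha^2\Big)\ \ge\ \frac12\int\frac{\chi^2}{p^2}|\nabla\alpha|^2
\]
for every bounded $\alpha\in C^\infty(\cC)$ which vanishes for large $t$ and is locally constant near $\{p=0\}$.
\end{Proposition}

\begin{proof}
Fix $\phi$ different from the endpoints. Let $I=\int_0^\infty\chi^2p^{-2}\alpha_t^2\,dt$ and $\Pi=W_1W_2$. For $t\ge t_1$, Lemma \ref{wron}$(i)$ gives $\chi^2/p^2\ge e^t/C_1$, and hence $\alpha^2\le C_1e^{-t}I$. By \eqref{b2},
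\[
(\Pi\alpha^2)(t_1)+\int_{t_1}^\infty|b''|\chi\alpha^2\,dt\le C_1\eps I .
\]
For $t\le t_1$ we have $|b''|\chi\le Ct\Pi$, and Lemma \ref{wron}$(ii)$ and Proposition \ref{grad} give
\[
(t^2\Pi)_t\ge\frac12t\Pi,\qquad\frac{\chi^2}{p^2}=\frac{b\Pi}4\,\frac{\sigma^2}{1+\sigma}\ge\frac{t^3\Pi}{Ct_1^2}.
\]
Multiplying the first inequality by $\alpha^2$, integrating by parts and using Young's inequality, we get
\[
\int_0^{t_1}t\Pi\alpha^2\,dt\le4t_1^2(\Pi\alpha^2)(t_1)+16\int_0^{t_1}t^3\Pi\alpha_t^2\,dt .
\]
Altogether $\int_0^\infty|b''|\chi\alpha^2\,dt\le(Ct_1^2+C_1\eps)I$. We choose first $t_1$ and then $d_*$, so that this factor is at most $1/2$, and integrate in $\phi$.
\end{proof}

\section{Concavity of the first eigenvalue}

In this section $d>d_*$. Constants may now depend on $\omega$.

\subsection{The second variation}
Let $\cH$ be the space of the functions $\psi=\sqrt w\,\tilde\psi$, where $\tilde\psi\in H^{1;a}(S^2_+)$ vanishes on $S^1\setminus\omega$. The quadratic form of $-\Delta+q$ on $\cH$ is
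\[
\cE(\psi)=\int w\big(|\nabla\tilde\psi|^2-\lambda\tilde\psi^2\sech^2t\big)\ge0 .
\]
Given $\xi\in\R^{2m}$, let $X$ be as in \eqref{first}. A \emph{smooth extension} of $\xi$ is a function $\Xi=X+\Theta$, where $\Theta$ is smooth up to $t=0$ and compactly supported in $\cC\cup(\omega\times\{0\})$. For such a $\Xi$ and for $\psi\in\cH$ we put
\[
\cQ(\Xi,\psi)=\int\Big(p^2|\nabla\Xi|^2+2\nabla\Xi\cdot(\psi\nabla p-p\nabla\psi)\Big)+\cE(\psi),\qquad
\mathfrak h(\xi)=\inf_{\psi\in\cH}\cQ(X,\psi).
\]

\begin{Lemma}\label{second}
We have $\cQ(X+\Theta,\psi)=\cQ(X,\psi-\Theta p)\ge\mathfrak h(\xi)$. If $\nabla\lambda(\theta)\cdot\xi=0$, then $M\,\nabla^2\lambda(\theta)[\xi,\xi]\le2\mathfrak h(\xi)$.
\end{Lemma}

\begin{proof}
The function $p$ solves the same equation as $f$, with the Neumann condition on $\omega$. Testing with $\Theta^2p$ and $\Theta\psi$ gives
\[
\cE(\Theta p)=\int p^2|\nabla\Theta|^2,\qquad\cE(\psi,\Theta p)=\int\nabla\Theta\cdot(p\nabla\psi-\psi\nabla p),
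\]
and the first statement follows. Next, transport $g+\tau\tilde\psi$ by the map $\phi\mapsto\phi+\tau X(\phi)$. We obtain a competitor for $\lambda(\theta+\tau\xi)$, on which the form $\cE$ takes the value
\[
\int w\Big(\frac{(g+\tau\tilde\psi)_\phi^2}{1+\tau X'}+(1+\tau X')\big((g+\tau\tilde\psi)_t^2-\lambda(g+\tau\tilde\psi)^2\sech^2t\big)\Big).
\]
The term of order $\tau$ vanishes by \eqref{first}. Testing the equation for $g$ with $X'\tilde\psi$, we see that the coefficient of $\tau^2$ is
\[
\cE(\psi)+\int\big(X'^2p^2-4X'p\psi_\phi-2X''p\psi\big)=\cQ(X,\psi).
\]
Hence $(M+O(\tau))(\lambda(\theta+\tau\xi)-\lambda(\theta))\le\tau^2\cQ(X,\psi)+O(\tau^3)$.
\end{proof}

\subsection{The nodal set of the rotation field}
Let $\cZ$ be the zero set of $g_\phi$ in the open hemisphere. It contains the pole.

\begin{Lemma}\label{nodal}
The closure of $\cZ$ is a finite union of disjoint trees $\cZ_0,\dots,\cZ_l$, where $\cZ_0$ contains the pole. It avoids the endpoints and meets $S^1$ transversally. The complement of $\cZ$ has $2m-l$ components. Each of them is simply connected and contains a half neighborhood of some endpoint.
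\end{Lemma}

\begin{proof}
By \eqref{end}, $p\ne0$ near the endpoints, and its sign alternates from one endpoint to the next. By Lemma \ref{wron}$(iii)$, $G_\phi(\cdot,0)$ has exactly one zero between two consecutive endpoints, and this zero is simple. In the open hemisphere $g_\phi$ solves the same elliptic equation as $g$, so $\cZ$ is locally a finite union of crossing curves. Thus $\overline\cZ$ is a finite graph with exactly $2m$ leaves, which lie on $S^1$ and alternate with the endpoints.

There are no cycles, by the maximum principle for $g_\phi/g$. A tree with $j$ leaves on $S^1$ increases the number of complementary domains by $j-1$. So there are $1+2m-(l+1)$ domains.
\end{proof}

Let $\cX$ be the space of the functions $\Xi\in H^1_{loc}(\cC\setminus\cZ)$ with $\int p^2|\nabla\Xi|^2<+\infty$. These functions may jump across $\cZ$, but they have values at the endpoints.

\begin{Lemma}\label{dense}
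There is a linear map $\cX\ni\Xi\mapsto\xi\in\R^{2m}$ with the following properties. If $\Xi$ is constant near $\theta_j$, then $\xi_j$ is that constant. There are smooth extensions $\Xi_h$ of $\xi$ such that $\int p^2|\nabla(\Xi_h-\Xi)|^2\to0$. If $\Xi$ is bounded, they can be chosen uniformly bounded and a.e.\ convergent to $\Xi$.
\end{Lemma}

\begin{proof}
In polar coordinates at $\theta_j$, \eqref{end} gives $p^2\asymp r^{-1}\vartheta^{1-2s}(\pi-\vartheta)^{1+2s}$. Let $A_r$ be the half annulus with radii $r$ and $4r$, so that $\int_{A_r}p^2\asymp r$. Let $\overline\Xi_r$ be the mean of $\Xi$ on $A_r$ with weight $p^2$. The weighted Poincar\'e inequality gives
\[
\int_{A_r}p^2|\Xi-\overline\Xi_r|^2\le Cr^2\int_{A_r}p^2|\nabla\Xi|^2=o(r^2).
\]
Hence $|\overline\Xi_r-\overline\Xi_{r'}|^2=o(r)$ for $r\le r'\le2r$. So $\overline\Xi_r$ has a limit $\xi_j$, and $\int_{A_r}p^2|\Xi-\xi_j|^2=o(r^2)$. After a cut-off on $A_r$ and a truncation, we may therefore assume that $\Theta=\Xi-X$ is bounded and vanishes near the endpoints.

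Let $\varphi$ be a Lipschitz function equal to $0$ on $[0,1]$ and to $1$ on $[2,+\infty)$. Since $w|\nabla g_\phi|^2$ is integrable away from the endpoints,
\[
\int p^2\Theta^2\big|\nabla\varphi(|g_\phi|/\tau)\big|^2\le C\int_{\{\tau<|g_\phi|<2\tau\}}w\,\Theta^2|\nabla g_\phi|^2\longrightarrow0\qquad\text{as }\tau\to0 .
\]
The function $\varphi(|g_\phi|/\tau)\Theta$ belongs to $H^{1;a}$ and has compact support in $\cC\cup(\omega\times\{0\})$. It can be approximated by smooth functions because $w$ is an $A_2$ weight.
\end{proof}

\subsection{Local dilations}
We call $\alpha$ \emph{admissible} if it is smooth on $\overline{S^2_+}$, is constant near each $\cZ_i$, and vanishes near $\cZ_0$ and near the endpoints. In the flat model, $\phi p+D$ generates the dilations. We use $\alpha$ as a variable dilation rate, by taking $\psi=-\alpha D$.

Near $\omega$ we have $D=f_2(bG_t-sG)$, and near $S^1\setminus\overline\omega$ we have $D=f_1(bG_t+sG)$. So $D$ satisfies the same boundary conditions as $f$, and $\alpha D\in\cH$. By \eqref{b},
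\begin{equation}\label{eqD}
-\Delta D+qD=2b'p_\phi .
\end{equation}
Write $\nabla^\perp\alpha=(\alpha_t,-\alpha_\phi)$. In $\cC\setminus\cZ$ we define
\begin{equation}\label{Gamma}
\Gamma(\alpha)=-b'\alpha\,e_\phi+\frac Dp\nabla\alpha+\frac\chi{p^2}\nabla^\perp\alpha=\nabla\Big(\frac{\alpha D}p\Big)+\frac{\nabla^\perp(\alpha\chi)}{p^2},
\end{equation}
where the second equality is \eqref{dchi}. The first expression and \eqref{bdry} show that $p\,\Gamma(\alpha)\in L^2(\cC)$, and likewise $\cB(\alpha)$ is finite. For $\Xi\in\cX$ let
\[
\cF(\Xi,\alpha)=\int p^2|\nabla\Xi+\Gamma(\alpha)|^2-\cB(\alpha).
\]

\begin{Lemma}\label{square}
If $\alpha$ is admissible and $\Xi\in\cX$ has endpoint values $\xi$, then $\mathfrak h(\xi)\le\cF(\Xi,\alpha)$.
\end{Lemma}

\begin{proof}
By Lemmas \ref{second} and \ref{dense}, it suffices to show that $\cQ(\Xi,-\alpha D)=\cF(\Xi,\alpha)$ when $\Xi$ is a smooth extension. The integrations by parts below have no boundary terms, since $\alpha\chi=0$ at $t=0$. By \eqref{dchi},
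\[
\int\alpha\nabla\Xi\cdot(p\nabla D-D\nabla p)=\int\big(\chi\nabla\Xi\cdot\nabla^\perp\alpha-b'\alpha p^2\Xi_\phi\big).
\]
Also $2Dp_\phi=(Dp)_\phi+\chi_t+b'p^2$, so \eqref{eqD} gives
\begin{align*}
\cE(\alpha D)&=\int\big(D^2|\nabla\alpha|^2+2b'\alpha^2Dp_\phi\big)\\
&=\int\big(D^2|\nabla\alpha|^2-2b'\alpha\alpha_\phi Dp-2b'\chi\alpha\alpha_t-b''\chi\alpha^2+b'^2\alpha^2p^2\big).
\end{align*}
With $F=\nabla\Xi-b'\alpha\,e_\phi$, these identities add up to
\[
\cQ(\Xi,-\alpha D)=\int\big(|pF+D\nabla\alpha|^2+2\chi F\cdot\nabla^\perp\alpha-b''\chi\alpha^2\big).
\]
Since $\nabla\alpha\cdot\nabla^\perp\alpha=0$, completing the square gives $\cF(\Xi,\alpha)$.
\end{proof}

\begin{Lemma}\label{dual}
For admissible $\alpha$, the minimum of $\cF(\cdot,\alpha)$ over $\cX$ is attained. The gradient of a minimizer is unique and depends linearly on $\alpha$. If $\alpha\ne0$ on some $\cZ_i$, the minimum is negative.
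\end{Lemma}

\begin{proof}
The components of $\cC\setminus\cZ$ are simply connected, and $\chi>0$. So, in the space $L^2(p^2\,d\phi\,dt)$, the gradients of elements of $\cX$ form the orthogonal complement of the fields
\[
p^{-2}\nabla^\perp(\chi\varphi),\qquad\varphi\in C_c^\infty(\cC\setminus\cZ).
\]
The first two statements follow by orthogonal projection. Denoting by $\cB(\cdot,\cdot)$ the polar form of $\cB$, we obtain from \eqref{Gamma} and \eqref{div}
\[
\int\Gamma(\alpha)\cdot\nabla^\perp(\chi\varphi)=\int\frac{\nabla(\chi\alpha)\cdot\nabla(\chi\varphi)}{p^2}=\cB(\alpha,\varphi),\qquad\int\frac{|\nabla(\chi\varphi)|^2}{p^2}=\cB(\varphi).
\]
Consequently
\[
\min_{\Xi\in\cX}\cF(\Xi,\alpha)=\sup_\varphi\big(2\cB(\alpha,\varphi)-\cB(\varphi)\big)-\cB(\alpha)=-\inf_\varphi\cB(\alpha-\varphi).
\]
Proposition \ref{hardy} applies to $\alpha-\varphi$. Take a compact strip in $\cC$ which contains an arc of $\cZ_0$ and an arc of $\cZ_i$. On this strip $\chi^2/p^2$ is bounded below. On the two arcs $\alpha-\varphi$ takes two different constant values, independent of $\varphi$. By the trace and Poincar\'e inequalities, the infimum is positive.
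\end{proof}

\subsubsection{Proof of Theorem \ref{concave}}
Choose admissible functions $\alpha_1,\dots,\alpha_l$ with $\alpha_i=\delta_{ij}$ on $\cZ_j$. Let $\cV$ be the space of the pairs $(\Xi,\alpha)$ such that $\alpha$ lies in their span and $\Xi$ minimizes $\cF(\cdot,\alpha)$. Given $\alpha$, the minimizer is determined up to one constant on each nodal domain. By Lemma \ref{nodal},
\[
\dim\cV=l+(2m-l)=2m .
\]

We claim that the map $\cV\to\R^{2m}$ given by the endpoint values is injective. If $\xi=0$, then $X=0$ and $\mathfrak h(\xi)=\inf\cE=0$. So $\alpha=0$, by Lemmas \ref{square} and \ref{dual}. Then $\Xi$ is constant on each nodal domain. Every such domain reaches an endpoint, and hence $\Xi=0$. The map is therefore also surjective.

Let $\xi\notin\R\mathbf 1$, and let $(\Xi,\alpha)\in\cV$ be the corresponding pair. If $\alpha\ne0$, the same two lemmas give $\mathfrak h(\xi)<0$. If $\alpha=0$, then $\mathfrak h(\xi)\le0$, and $\Xi$ is piecewise constant with a jump across some edge of $\cZ$. Suppose that $\mathfrak h(\xi)=0$ in this case, and let $\Xi_h=X+\Theta_h$ be given by Lemma \ref{dense}. Then $-\Theta_hp$ is a minimizing sequence for $\cQ(X,\cdot)$. The derivative of this functional at $-\Theta_hp$, in a direction $\varphi\in C^\infty_c(\cC)$, equals $2\int\Xi_hp\,(\Delta-q)\varphi$, and it must tend to zero. Thus $(\Delta-q)(\Xi p)=0$ in $\cC$, and $\Xi p$ is smooth. This is impossible at a point of the edge where $\nabla p\ne0$. So $\mathfrak h(\xi)<0$ in all cases, and $(i)$ follows from Lemma \ref{second}.

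To prove $(ii)$ we may assume that $\Lambda<4s$. By compactness of the trace, $\lambda_1^s(\omega)\to4s$ as the length of $\omega$ tends to zero. Hence two points $\theta,\theta'$ of $\{\lambda\ge\Lambda\}$ can be joined by a path $\theta(\tau)$ in this set: shrink all the arcs, move them, and expand them again. The minimum of $\lambda$ on the segment $[\theta,\theta(\tau)]$ is continuous in $\tau$, and is initially at least $\Lambda$. It never belongs to $(\lambda_*,\Lambda)$, for it would then be attained in the interior of the segment, contradicting $(i)$. So $\lambda\ge\Lambda$ on $[\theta,\theta']$. \qed

\section{Classification of the cones}

\subsection{Proof of Theorem \ref{word}}
Let $\bu,\bu'$ be cones with the same word and with degrees $d_*<d\le d'<2s$. Let $\theta,\theta'\in\cP_m$ be their zeros, numbered so that corresponding arcs have the same label, and put $\xi=\theta'-\theta$. By \eqref{crit} and Theorem \ref{concave}$(ii)$,
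\[
\lambda_i(\theta+\tau\xi)\ge\lambda_i(\theta)\qquad\text{for }0\le\tau\le1
\]
and for every label $i$. Hence $\nabla\lambda_i(\theta)\cdot\xi\ge0$. By \eqref{crit} a positive combination of these numbers vanishes, so each of them vanishes. Therefore $\nabla^2\lambda_i(\theta)[\xi,\xi]\ge0$.

By Theorem \ref{concave}$(i)$, $\xi$ takes a single value on the endpoints of the arcs labelled $i$. Two consecutive zeros bound a common arc, so $\xi\in\R\mathbf 1$. After a rotation, $\theta'=\theta$ and $d'=d$. First eigenvalues are simple, so $u_i'=c_iu_i$ with $c_i>0$. Finally, Lemma \ref{oneD}$(i)$ shows that $c_i=c_j$ whenever the labels $i$ and $j$ are adjacent. Thus $\bu'$ is a multiple of $\bu$. \qed

\subsection{Proof of Theorem \ref{main}}
Let $(u,v)$ be a cone of degree $d\in(d_*,2s)$. Its labels alternate, so it has an even number $2k$ of zeros $\theta_1,\dots,\theta_{2k}$. The cone $(v,u)$ has the same sequence of labels if its zeros are numbered as
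\[
\theta'=(\theta_2,\dots,\theta_{2k},\theta_1+2\pi).
\]
The preceding proof gives $\theta'-\theta\in\R\mathbf 1$; that is, all the arcs have length $\pi/k$. It also shows that $(v,u)$ is a multiple of the rotation of $(u,v)$ by $\pi/k$. The factor is $1$, because the two cones have the same norm. This proves the first statement.

By (C), every growth rate in $(d_*,2s)$ is therefore some $d(k)$. By Theorem \ref{discrete}, there are finitely many rates in $[s,d_*]$ and none below $s=d(1)$. Conversely, each $d(k)$ is a growth rate by \cite{TV}, and $2s$ is the rate of the solution $u=v=1+y^{2s}/(2s)$ of \eqref{sys}. \qed

\begin{thebibliography}{99}

\bibitem{BTWW} H. Berestycki, S. Terracini, K. Wang, J. Wei, \emph{On entire solutions of an elliptic system modeling phase separations}, Adv. Math. 243 (2013).

\bibitem{CaSi} X. Cabr\'e, Y. Sire, \emph{Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014).

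\bibitem{CSS} L. Caffarelli, S. Salsa, L. Silvestre, \emph{Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian}, Invent. Math. 171 (2008).

\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007).

\bibitem{CL} C. Clark, R. S. Laugesen, \emph{Brunn--Minkowski inequality for Riesz capacity in one dimension}, arXiv:2611.17640.

\bibitem{DT} D. De Silva, S. Terracini, \emph{Segregated configurations involving the square root of the Laplacian and their free boundaries}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{FKJ} E. Fabes, C. Kenig, D. Jerison, \emph{Boundary behavior of solutions to degenerate elliptic equations}, in: Conference on harmonic analysis in honor of Antoni Zygmund, Wadsworth, 1983.

\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

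\bibitem{MW} W. H. Meeks III, M. Wolf, \emph{Minimal surfaces with the area growth of two planes: the case of infinite symmetry}, J. Amer. Math. Soc. 20 (2007).

\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{MR} S. Montiel, A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, in: Lecture Notes in Math. 1481, Springer, 1991.

\bibitem{STV1} Y. Sire, S. Terracini, S. Vita, \emph{Liouville type theorems and regularity of solutions to degenerate or singular problems part I: even solutions}, Comm. Partial Differential Equations 46 (2021).

\bibitem{STV2} Y. Sire, S. Terracini, S. Vita, \emph{Liouville type theorems and regularity of solutions to degenerate or singular problems part II: odd solutions}, Math. Eng. 3 (2021).

\bibitem{ST} N. Soave, S. Terracini, \emph{Liouville theorems and $1$-dimensional symmetry for solutions of an elliptic system modelling phase separation}, Adv. Math. 279 (2015).

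\bibitem{SS} J. Sou\v{c}ek, V. Sou\v{c}ek, \emph{Morse--Sard theorem for real-analytic functions}, Comment. Math. Univ. Carolin. 13 (1972).

\bibitem{Su} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987).

\bibitem{TVZ1} S. Terracini, G. Verzini, A. Zilio, \emph{Uniform H\"older bounds for strongly competing systems involving the square root of the Laplacian}, J. Eur. Math. Soc. 18 (2016).

\bibitem{TVZ2} S. Terracini, G. Verzini, A. Zilio, \emph{Uniform H\"older regularity with small exponent in competition-fractional diffusion systems}, Discrete Contin. Dyn. Syst. 34 (2014).

\bibitem{TV} S. Terracini, S. Vita, \emph{On the asymptotic growth of positive solutions to a nonlocal elliptic blow-up system involving strong competition}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).

\bibitem{TZ} G. Tortone, A. Zilio, \emph{Regularity results for segregated configurations involving fractional Laplacian}, Nonlinear Anal. 193 (2020).

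\bibitem{WW} K. Wang, J. Wei, \emph{On the uniqueness of solutions of a nonlocal elliptic system}, Math. Ann. 365 (2016).

\end{thebibliography}

\end{document}
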